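\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage[T1]{fontenc}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\too}{\twoheadrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Fixed points of decomposable-valued correspondences]{An
  elementary proof of the Meneghel--Tourky fixed point theorem for
  decomposable-valued correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We derive the fixed point theorem of Meneghel and Tourky for
  decomposable-valued correspondences directly from Brouwer's theorem
  on the cube and Helly's selection theorem, without absolute retracts
  or the Eilenberg--Montgomery theorem. As an application, the fixed
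  point theorem of Cellina and Fryszkowski is extended to
  correspondences.
\end{abstract}

\maketitle

\section{Introduction}

Consider the space $L_1(\mu,L)$ of Bochner integrable functions from an
atomless probability space $(S,\Sigma,\mu)$ to a Banach space $L$. A
subset of $L_1(\mu,L)$ is called \emph{decomposable} if, together with
$f$ and $g$, it contains $\chi_E g+\chi_{S\setminus E}f$ for all
$E\in\Sigma$. Meneghel and Tourky~\cite{MT13} proved a Kakutani-type
theorem in which decomposability takes the place of convexity. The
purpose of this note is to give a short proof of that theorem, which is
stated in full as Theorem~\ref{thm:main}. Its scope can be seen from
the following consequence.

\begin{corollary}\label{cor:intro}
  Suppose that $F\subseteq L_1(\mu,L)$ is nonempty, closed, and
  decomposable, and that $B\colon F\too F$ has decomposable values and
  a closed graph. If some norm compact set $X\subseteq F$ meets $B(f)$
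  for every $f\in F$, then $B$ has a fixed point.
\end{corollary}

For single-valued $B$ this is the theorem of Cellina~\cite{Cel84} and
Fryszkowski~\cite{Fry04}. Correspondences were taken up by Cellina,
Colombo, and Fonda~\cite{Cel86}. Meneghel and Tourky state the
corollary for sets $X$ that are integrably bounded and compact in the
essential supremum metric off sets of small measure.\footnote{In
  \cite[Corollary~1.1]{MT13} the condition $X\cap B(f)\ne\emptyset$ is
  printed for $f\in X$ only, and should be read for $f\in F$. To see
  this, let $F$ be the set of indicator functions, $B(f)=\{1-f\}$, and
  $X=\{0,1\}$.}

The proof of Theorem~\ref{thm:main} in \cite{MT13} moves the problem to
a space of monotone functions. It then shows that the infimum is
continuous on the hyperspace of closed sets, that the domain and the
values of the correspondence are Peano continua, and, through a theorem
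of Wojdys{\l}awski~\cite{Woj39}, that they are absolute retracts. The
fixed point comes from the theorem of Eilenberg and
Montgomery~\cite{EM46}. We keep their passage to monotone functions and
replace everything after it by one operation: the maximum of finitely
many monotone functions, each of which enters at its own starting time.
Brouwer's theorem selects the starting times, Helly's theorem supplies
a limit, and a second use of the same operation shows that the limit is
a fixed point.

The use of monotone functions goes back to Athey~\cite{Ath01} and
McAdams~\cite{McA03}, and the deformation of such functions by taking
joins and moving a threshold to Reny~\cite{Ren11}. Maxima also stand in
for convex combinations in the fixed point theorems of Horvath and
Llinares Ciscar~\cite{HL96} and Horvath~\cite{Hor19}. The plan of
interpolating finitely many points of the graph and passing to a limit
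is Kakutani's~\cite{Kak41}. No result from these papers is used below.

\section{The fixed point theorem}

The terminology is that of \cite{MT13}. Throughout, $(S,\Sigma,\mu)$ is
an atomless probability space and $T$ is a nonempty topological space.
The set $L(S,T)$ of all functions from $S$ to $T$, measurable or not,
and all of its subsets carry the topology of pointwise convergence.

Given $f,g\in L(S,T)$ and $E\in\Sigma$, write $g_Ef$ for the function
that agrees with $g$ on $E$ and with $f$ on $S\setminus E$. A subset of
$L(S,T)$ is \emph{decomposable} if it is closed under all the
operations $(f,g)\mapsto g_Ef$. A correspondence $B\colon F\too F$,
where $F\subseteq L(S,T)$ and empty values are allowed, is a
\emph{decomposable mapping} if $F$ and every $B(f)$ are decomposable.
Such a mapping is \emph{$\mu$-sequentially closed graphed} provided
that:
\begin{enumerate}
\item Whenever $g\in B(f)$, $h\in F$, and $\mu(E)=0$, we have both
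  $h_Eg\in B(f)$ and $g\in B(h_Ef)$.
\item The domain $F$ is a sequentially closed subset of $L(S,T)$.
\item The graph of $B$ is a sequentially closed subset of $F\times F$.
\end{enumerate}

\begin{definition}
  We say that $Y\subseteq L(S,T)$ has the \emph{$\mu$-fixed point
    property} if there is $f\in Y\cap F$ with $f\in B(f)$ whenever
  $B\colon F\too F$ is a decomposable $\mu$-sequentially closed-graphed
  mapping such that:
  \begin{enumerate}
  \item[(a)] $Y$ meets $F$.
  \item[(b)] $Y$ meets $B(f)$ for every $f\in Y\cap F$.
  \end{enumerate}
\end{definition}

\begin{theorem}[Meneghel and Tourky]\label{thm:main}
  If $X\subseteq L(S,T)$ is compact and metrizable, then some
  sequentially compact set $Y$ with $X\subseteq Y\subseteq L(S,T)$ has
  the $\mu$-fixed point property.
\end{theorem}

Since $Y$ meets every set that $X$ meets, the next statement, also from
\cite{MT13}, follows at once.

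\begin{corollary}\label{cor:point}
  A decomposable $\mu$-sequentially closed-graphed mapping
  $B\colon F\too F$ has a fixed point if some nonempty compact
  metrizable set $X\subseteq F$ meets all of its values.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use three textbook theorems. Every nonempty compact metrizable space
is a continuous image of the Cantor set $C\subseteq[0,1]$
(Hausdorff--Alexandroff). Every sequence of nondecreasing functions
from $[0,1]$ to $[0,1]$ has a subsequence that converges at every point
(Helly). Every continuous map of $[0,1]^n$ into itself has a fixed
point (Brouwer).

If $X$ is empty, take $Y$ empty. Otherwise we define $Y$ as in
\cite{MT13}. Let $\psi\colon C\to X$ be continuous and onto. As $\mu$
is atomless, every measurable set splits into two halves of equal
measure. Halve $S$, then halve each half, and so on, and let the $k$th
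binary digit of $r(s)$ record the half into which $s$ falls at stage
$k$. Then $r\colon S\to[0,1]$ is measurable and its distribution is
Lebesgue measure. Let $\M$ be the set of nondecreasing functions from
$[0,1]$ to $C$, and put
\[
  \theta(u)(s)=\psi\bigl(u(r(s))\bigr)(s)\quad(u\in\M,\ s\in S),
  \qquad Y=\theta(\M).
\]
The constant functions are mapped onto $X$, so $X\subseteq Y$. If
$u_n\to u$ pointwise, then $\theta(u_n)\to\theta(u)$ pointwise, because
$c\mapsto\psi(c)(s)$ is continuous for each $s$. By Helly's theorem
$\M$ is sequentially compact, and hence so is $Y$.

For $u,v\in\M$ let $\delta(u,v)=\int_0^1|u(t)-v(t)|\,dt$. This
pseudometric takes values in $[0,1]$, and pointwise convergent
sequences converge in $\delta$. Here is the operation on which the
proof rests.

\begin{lemma}\label{lem:max}
  Fix $v_1,\dots,v_n\in\M$. For starting times
  $\tau=(\tau_1,\dots,\tau_n)$ with $\min_i\tau_i=0$, let
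  \[
    u(t)=\max\{v_i(t)\colon \tau_i\le t\}\qquad(t\in[0,1]).
  \]
  Then $u$ belongs to $\M$ and depends $\delta$-continuously on $\tau$.
  Moreover, $\theta(u)$ lies in every decomposable set that contains
  $\theta(v_1),\dots,\theta(v_n)$.
\end{lemma}

\begin{proof}
  As $t$ increases, no index leaves the maximum and no term decreases,
  so $u\in\M$. Replacing $\tau$ by $\tau'$ changes $u(t)$ only if $t$
  lies between $\tau_i$ and $\tau_i'$ for some $i$, so it moves $u$ a
  $\delta$-distance of at most $\sum_i|\tau_i-\tau_i'|$. Finally, the
  sets $E_i=r^{-1}(\{u=v_i\})$ belong to $\Sigma$ and cover $S$, and
  $\theta(u)=\theta(v_i)$ on $E_i$. The last claim follows by applying
  decomposability $n-1$ times.
\end{proof}

Now let $B\colon F\too F$ be a decomposable $\mu$-sequentially
closed-graphed mapping for which (a) and (b) hold. Put
\[
  \Z=\{u\in\M\colon\theta(u)\in F\},\qquad
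  Q(u)=\{v\in\Z\colon\theta(v)\in B(\theta(u))\}\quad(u\in\Z).
\]
By (a) and (b), the set $\Z$ and all the sets $Q(u)$ are nonempty. By
(2) and (3), $\Z$ is sequentially compact and $Q$ has a sequentially
closed graph, both for pointwise convergence. It suffices to find
$u\in\Z$ with $u\in Q(u)$.

\begin{lemma}\label{lem:squeeze}
  There is $u\in\Z$ with the following property. For every $q\in[0,1]$
  some $w_q\in Q(u)$ satisfies
  \[
    u(q)\le w_q(t)\le u(t)\qquad\text{for all }t\in[q,1].
  \]
\end{lemma}

\begin{proof}
  Since $L_1[0,1]$ is separable, $\Z$ contains a $\delta$-dense
  sequence $z_1,z_2,\dots$. Choose $v_i\in Q(z_i)$ for each $i$.

  Fix $n$. For $a\in[0,1]^n$ let $u^a\in\Z$ be the function that
  Lemma~\ref{lem:max} forms from $v_1,\dots,v_n$ and the starting times
  $\tau_i=n(a_i-\min_ja_j)$. Then
  \[
    a\mapsto\bigl(\delta(u^a,z_1),\dots,\delta(u^a,z_n)\bigr)
  \]
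  is a continuous map of $[0,1]^n$ into itself. Let $a$ be a fixed
  point, and write $u_n=u^a$ and $d_n=\min_{j\le n}\delta(u_n,z_j)$. We
  have
  \begin{equation}\label{eq:un}
    u_n(t)=\max\{v_i(t)\colon i\le n,\ \delta(u_n,z_i)\le d_n+t/n\}.
  \end{equation}
  From now on let $n$ run through a subsequence along which $u_n$
  converges pointwise to some $u\in\Z$. The $z_j$ being dense,
  $d_n\le\delta(u_n,u)+\min_{j\le n}\delta(u,z_j)\to0$.

  Given $q$, let $i(n)$ attain the maximum in \eqref{eq:un} at $t=q$.
  Then $\delta(u_n,z_{i(n)})\le d_n+1/n\to0$. The index $i(n)$ takes
  part in the maximum at every $t\ge q$, so
  \begin{equation}\label{eq:squeeze}
    u_n(q)=v_{i(n)}(q)\le v_{i(n)}(t)\le u_n(t)
    \qquad\text{for all }t\in[q,1].
  \end{equation}
  Along a further subsequence, which may depend on $q$, the functions
  $z_{i(n)}$ and $v_{i(n)}$ converge pointwise to some $z$ and $w_q$ in
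  $\Z$. The required inequalities are the limit of \eqref{eq:squeeze},
  and $w_q\in Q(z)$ because the graph of $Q$ is sequentially closed.
  Finally, $\delta(u,z)=0$, so $\theta(u)$ and $\theta(z)$ agree off
  the $\mu$-null set $r^{-1}(\{u\ne z\})$. Condition (1), with
  $h=\theta(u)$, gives $w_q\in Q(u)$.
\end{proof}

We claim that this $u$ is a fixed point of $Q$. Being monotone, $u$ has
at most countably many discontinuities. List them, together with the
rationals in $[0,1]$, as $q_1=0,q_2,q_3,\dots$, and let
\[
  y_m(t)=\max\{w_{q_j}(t)\colon j\le m,\ q_j\le t\}.
\]
Since $B(\theta(u))$ is decomposable, $y_m\in Q(u)$ by
Lemma~\ref{lem:max}. By Lemma~\ref{lem:squeeze},
\[
  u(q_j)\le y_m(t)\le u(t)
  \qquad\text{whenever $j\le m$ and $q_j\le t$}.
\]
Each $t$ is either one of the $q_j$ or a continuity point of $u$ in
$(0,1)$, and in both cases $\sup\{u(q_j)\colon q_j\le t\}=u(t)$. Hence
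$y_m\to u$ at every point. The graph of $Q$ is sequentially closed, so
$u\in Q(u)$, and Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Corollary~\ref{cor:intro}}

Norm convergence does not control the values of functions at individual
points. We make up for this by choosing $r$ with more care. The
simultaneous halving in the next lemma is an elementary substitute for
Lyapunov's convexity theorem, the customary tool for decomposable sets
(see \cite{Fry04}). Lebesgue measure on the Borel subsets of $[0,1]$ is
denoted by $\lambda$.

\begin{lemma}\label{lem:r}
  For every compact set $H$ of nonnegative functions in
  $L_1(\mu,\mathbb{R})$ there is a measurable $r\colon S\to[0,1]$ such
  that
  \[
    \int_{r^{-1}(A)}h\,d\mu\le\bigl(2^k\|h\|_1+2^{-k}\bigr)\lambda(A)
  \]
  for all $h\in H$, all Borel sets $A\subseteq[0,1]$, and all integers
  $k\ge0$.
\end{lemma}

\begin{proof}
  We construct partitions $\mathcal{P}_k$ of $S$ into cells of measure
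  $2^{-k}$, starting from $\mathcal{P}_0=\{S\}$. Given $\mathcal{P}_k$,
  compactness yields a finite measurable refinement $\mathcal{R}$ of it
  such that each $h\in H$ is within $L_1$-distance
  $\varepsilon=2^{-2k-3}$ of a function $h'$ that is constant on the
  cells of $\mathcal{R}$. Obtain $\mathcal{P}_{k+1}$ by splitting each
  $E\in\mathcal{P}_k$ in two so that every cell of $\mathcal{R}$ inside
  $E$ is halved. The average of $h'$ over either half of $E$ equals its
  average over $E$. The corresponding averages of $h$ therefore differ
  by at most $(2^{k+1}+2^k)\varepsilon\le2^{-k-1}$.

  The average of $h$ over a cell of $\mathcal{P}_k$ is at most
  $2^k\|h\|_1$. So for $m\ge k$ its average over a cell of
  $\mathcal{P}_m$ is at most $2^k\|h\|_1+2^{-k}$. Define $r$ from these
  halvings as in Section~\ref{sec:proof}. Up to null sets, the cells of
  $\mathcal{P}_m$ are the preimages of the dyadic intervals of length
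  $2^{-m}$. Thus the inequality holds for finite unions of dyadic
  intervals, and by the monotone class theorem for all Borel sets.
\end{proof}

Let $F$, $B$, and $X$ be as in Corollary~\ref{cor:intro}, and apply
Lemma~\ref{lem:r} to the compact set of functions
$s\mapsto\|x(s)-y(s)\|$ with $x,y\in X$. Let $\mathcal{F}$ be the set
of Borel functions from $[0,1]$ to the compact metric space $X$, with
the pseudometric $\rho(u,v)=\int_0^1\|u(t)-v(t)\|_1\,dt$. For
$u\in\mathcal{F}$ with finite range, let $\Theta(u)\in F$ be the
function that agrees with $x$ on $r^{-1}(\{u=x\})$ for each value $x$
of $u$. If $u$ and $v$ have finite range, summing the inequality of the
lemma over the sets $A=\{u=x,\ v=y\}$ gives
\[
  \|\Theta(u)-\Theta(v)\|_1\le2^k\rho(u,v)+2^{-k}
  \qquad\text{for all }k\ge0.
\]
So $\Theta$ is uniformly continuous. The functions with finite range
are $\rho$-dense and $F$ is complete, so $\Theta$ extends to a
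$\rho$-continuous map from $\mathcal{F}$ to $F$. For Borel sets $A$ the
identity
\begin{equation}\label{eq:local}
  \Theta(v_Au)=\chi_{r^{-1}(A)}\Theta(v)
  +\chi_{S\setminus r^{-1}(A)}\Theta(u)
\end{equation}
holds when $u$ and $v$ have finite range, and by continuity in general.

The set $\mathcal{F}$ is decomposable and sequentially closed in
$L([0,1],X)$. Define $P\colon\mathcal{F}\too\mathcal{F}$ by
$P(u)=\{v\in\mathcal{F}\colon\Theta(v)\in B(\Theta(u))\}$. Its values
are decomposable by \eqref{eq:local}. It is $\lambda$-sequentially
closed graphed, because changes on $\lambda$-null sets do not affect
$\Theta$ and pointwise convergent sequences converge in $\rho$. The
constant functions form a compact metrizable subset of $\mathcal{F}$,
and this subset meets every $P(u)$, since $\Theta$ sends the constant
$x$ to $x$. Corollary~\ref{cor:point} now gives $u\in P(u)$, and
$\Theta(u)$ is a fixed point of $B$.\qed

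\end{document}
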